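# A short proof that minimum-error triangulation is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arutyunova et al. proved that the zero-error triangulation problem is NP-hard, so that minimum-error triangulation cannot be approximated within any factor unless P = NP. We give a short proof. After a simple normalization of a planar 3SAT formula, each clause becomes at most five triangulation points and one reference point, all given by explicit formulas. The instance has no other points.

## 1. Introduction

An instance consists of finite sets $S\subset\mathbb Q^2$ and $R\subset\operatorname{conv}(S)\cap\mathbb Q^2$, with values $f\colon S\to\mathbb Q$ and $h\colon R\to\mathbb Q$. A *triangulation* $D$ of $S$ is a maximal set of non-crossing straight edges between points of $S$. As usual, edges meet only in common endpoints, and no edge passes through a third point of $S$. The *faces* of $D$ are its vertices, edges and triangles. Interpolating $f$ linearly on each triangle gives a function $s_D$ on $\operatorname{conv}(S)$. The *error* of $D$ is
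$$\operatorname{Err}(D)=\sum_{r\in R}\bigl(s_D(r)-h(r)\bigr)^2 .$$

**Theorem** (Arutyunova et al. [1, Theorem 1]). *It is NP-hard to decide whether some triangulation has error zero. Hence, unless P = NP, the minimum-error triangulation problem cannot be approximated within any multiplicative factor in polynomial time.*

**Previous work.** Data-dependent triangulations were introduced by Dyn, Levin and Rippa [4]. Nitzke et al. [8] used minimum-error triangulations to reconstruct sea surfaces. The only proof of the theorem that I know of is the original one [1], a reduction from rectilinear planar 3SAT.

That proof lifts $S$ to a paraboloid. It builds bits, wire segments and multiplier segments, and then variable, wire, clause and negation gadgets. Unintended zero-error triangles are excluded by case analyses of lattice points. The gadgets also use mandatory edges, which a further construction removes.

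**What is new.** We prove the same theorem from the same source problem, using no lemma of [1]. Two observations replace the machinery above.

1. One choice of values forces each reference point to be interpolated only from its own group of points, whatever the geometry (Lemma 1). This removes the case analyses and the mandatory edges.
2. Positive occurrences of variables can be drawn as thin vertical triangles, and negative ones as thin horizontal triangles, so that triangles of different clauses meet exactly when their literals are complementary. Clauses then constrain each other directly, and no geometric variable, wire or negation gadgets are needed.

Sections 2–4 contain the whole proof. Its numbers have polynomially many bits. The optional Section 5 makes them polynomially bounded, as they are in the construction of [1].

**Borrowed ideas.** Three triangles that share a side and contain a reference point are also the core of the clause gadget in [1]. Viewing satisfiability as the choice of one literal per clause, with no two complementary, is classical; see [6]. Fekete [5] uses a related problem, covering points by disjoint segments, for MaxMin length triangulations. Lemma 1 uses the convexity trick behind Behrend's progression-free sets [2]. Lemma 2 is a form of a result of de Berg and Khosravi [3], which we reprove in a few lines.

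## 2. Values that separate groups

Let $S$ be the disjoint union of $S_1,\dots,S_m$, and let $R$ consist of distinct points $r_1,\dots,r_m\in\operatorname{conv}(S)$. Call a triangulation of $S$ *pure* if each $r_j$ lies in a face whose vertices all belong to $S_j$.

**Lemma 1.** *Suppose $S\cup R\subset\{0,1,\dots,W\}^2$. Put $M=2mW^2$, and give $r_j$ and all points of $S_j$ the value*
$$j+Mj^2 .$$
*Then a triangulation has error zero if and only if it is pure.*

*Proof.* A pure triangulation clearly has error zero. Conversely, suppose $D$ has error zero, and fix $j$. Take a triangle of $D$ that contains $r_j$, and let its vertices lie in $S_{k_1},S_{k_2},S_{k_3}$.

Barycentric coordinates are ratios of areas. So those of $r_j$ have the form $w_i/w$, where the $w_i$ are nonnegative integers and $w=w_1+w_2+w_3\le 2W^2$ is twice the area of the triangle. The equation $s_D(r_j)=h(r_j)$ reads
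$$A+MB=0,\qquad\text{where}\quad A=\sum_i w_i(k_i-j),\quad B=\sum_i w_i(k_i^2-j^2).$$
Both $A$ and $B$ are integers, and $|A|\le (m-1)w<M$. Hence $A=B=0$, and
$$\sum_i w_i(k_i-j)^2=B-2jA=0 .$$
Thus every vertex with $w_i>0$ belongs to $S_j$. These vertices span a face containing $r_j$. ∎

## 3. The formula

The only hardness result we use is the following.

**Rectilinear planar 3SAT** (Lichtenstein [7]; Knuth and Raghunathan [6]). *Satisfiability is NP-hard for CNF formulas with at most three literals per clause that are given with a crossing-free drawing of the following kind. The variables are disjoint intervals of the $x$-axis. Each clause is a horizontal segment above or below the axis. Each occurrence of a variable in a clause is a vertical leg joining the two.*

**Lemma 2.** *Satisfiability is NP-hard for formulas $C_1\wedge\dots\wedge C_m$, with one to three literals per clause, whose $n$ literal occurrences are labelled $2,4,\dots,2n$ so that the following hold. Here $L_j$ is the set of labels in $C_j$.*

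- **(F1)** *Each clause is positive (no literal is negated) or negative (all are).*
- **(F2)** *The labels of each variable are consecutive even numbers.*
- **(F3)** *If $j<k$ and $C_j,C_k$ have the same sign, then no label of $L_k$ lies in $[\min L_j,\max L_j]$.*

*Proof.* Take a drawing as above, perturbed so that the legs have distinct $x$-coordinates. Call a leg *good* if it is an unnegated occurrence above the axis or a negated one below it. Otherwise call it *bad*.

Whenever a good and a bad leg are consecutive along a variable $v$, cut a short gap in the interval of $v$ between them. Make each piece a new variable. For the pieces $v',v''$ bordering a gap, add the clause $v'\vee v''$ just above the gap and $\neg v'\vee\neg v''$ just below it. Drawn small enough, these clauses cross nothing, and together they say exactly that $v''=\neg v'$.

We may therefore let the pieces carrying the good legs of $v$ stand for $v$, and those carrying its bad legs stand for $\neg v$. Rewriting each original literal in terms of its piece flips the signs of exactly the bad legs. The new formula is equisatisfiable with the old one. All its clauses above the axis are positive, and all below are negative.

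Label the legs from left to right, and number the clauses by nondecreasing distance from the axis. Then (F1) and (F2) hold. So does (F3), since a leg of $C_k$ cannot meet the horizontal segment of $C_j$. ∎

## 4. The reduction

### Construction

Take a formula as in Lemma 2, and put $K=2n+1\ge3$. For each label $t$, define the odd number
$$\beta(t)=(\text{smallest label of the variable of }t)-1 .$$

For a **positive** clause $C_j$, put $a_j=\min L_j-1$ and $b_j=\max L_j+1$. Define

- its *bar*, the horizontal segment $[a_j,b_j]\times\{K^{j+1}\}$;
- its *tips* $p_t=(t,\beta(t))$, for $t\in L_j$;
- its reference point $r_j$, one unit below the midpoint of the bar.

For a **negative** clause, use the same definitions and then swap the two coordinates.

Let $S_j$ consist of the tips of $C_j$ and the two ends of its bar. Put $S=\bigcup_jS_j$ and $R=\{r_1,\dots,r_m\}$. All coordinates are integers in $[0,K^{m+1}]$. The values are those of Lemma 1 with $W=K^{m+1}$. This is the entire instance.

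For $t\in L_j$, let $T_t$ be the closed triangle spanned by $p_t$ and the bar of $C_j$. Its *long sides* are the two sides at $p_t$. Call two labels *complementary* if they are occurrences of the same variable with opposite signs.

Near the origin, the triangles look like rays starting at their tips. In the picture, the labels $2,4,6,8$ stand for $v,\neg v,w,\neg w$.

```
          T2          T6
 9        |           |
 8        |        o--+------  T8
 7        |           |
 6        |           |
 5        |           o
 4     o--+------------------  T4
 3        |
 2        |
 1        o
       1  2  3  4  5  6  7  8
```

### The triangles

**Lemma 3.** *The following hold for every positive clause $C_j$ and every $t\in L_j$. With the coordinates swapped, they hold for negative clauses.*

- **(a)** *The bar lies in $[0,K]\times(K+1,\infty)$, and $r_j\in T_t$.*
- **(b)** *Every $(x,y)\in T_t$ with $y\le K$ satisfies $|x-t|<1$.*
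- **(c)** *$T_t$ is disjoint from the triangles of all other clauses of the same sign.*

*Proof.* (a) The position of the bar is clear. The horizontal cross-section of $T_t$ one unit below the bar arises from the bar by moving each end sideways by at most $K/(K^{j+1}-\beta(t))<1$. The bar has length at least $2$, so this cross-section contains $r_j$.

(b) Write a point of $T_t$ as $(x,y)=(1-\lambda)p_t+\lambda q$ with $q$ on the bar. Then $y\ge\lambda K^{j+1}$ and $|x-t|\le\lambda(K-1)$. This gives the stronger statement
$$y\le K^j\ \Longrightarrow\ |x-t|<1. \tag{1}$$

(c) Let $C_j,C_k$ be positive with $j<k$, and let $s\in L_k$. The triangles of $C_j$ lie in the box $[a_j,b_j]\times[0,K^k]$. Labels are even, so (F3) gives $s\le a_j-1$ or $s\ge b_j+1$. By (1) for $C_k$, the triangle $T_s$ misses the box. ∎

**Lemma 4.**

- **(i)** *Triangles $T_s,T_t$ of different clauses are disjoint unless $s$ and $t$ are complementary.*
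- **(ii)** *The sets $S_j$ are pairwise disjoint, and no $T_t$ contains a point of $S$ other than its vertices.*
- **(iii)** *If $s$ and $t$ are complementary, each long side of $T_s$ crosses each long side of $T_t$.*

*Proof.* Suppose that triangles $T_s,T_t$ of different clauses share a point $(x,y)$. By (c) the clauses have opposite signs, say $t$ is positive and $s$ is negative. By (a), $x\le K$ on $T_t$ and $y\le K$ on $T_s$. So (b) gives
$$|x-t|<1\quad\text{and}\quad|y-s|<1. \tag{2}$$

(i) We have $y\ge\beta(t)$ and $x\ge\beta(s)$. By (2) and integrality, $s\ge\beta(t)$ and $t\ge\beta(s)$. By (F2), the first inequality says that the variable of $s$ does not precede that of $t$, and the second says the reverse. So the variables are equal.

(ii) No point of $S$ satisfies (2), because a tip has an odd coordinate and a bar end has a coordinate greater than $K$. Every point of $S_k$ is a vertex of a triangle of $C_k$, so it lies in no triangle of another clause. Within one clause, (b) shows that $T_t$ contains no tip except $p_t$.

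(iii) Let $t$ be the positive label, and put $\beta=\beta(s)=\beta(t)$. Note that $\beta\le t-1$ and $t+1\le K$. By (b), a long side of $T_t$ runs inside the square $[\beta,K]^2$ from its bottom side to its top side. Likewise, a long side of $T_s$ runs inside this square from its left side to its right side. So the two segments meet, and by (ii) they have no common endpoint. ∎

By (a), $R\subset\operatorname{conv}(S)$. The $r_j$ are distinct: for clauses of equal sign this follows from (a) and (c), and for clauses of opposite sign they lie on opposite sides of the line $y=x$. So Lemma 1 applies.

### Correctness

**Lemma 5.** *The formula is satisfiable if and only if $S$ has a pure triangulation.*

*Proof.* Given a satisfying assignment, select the label $t$ of one true literal in each clause. No two selected labels are complementary. By (i) and (ii), the selected triangles $T_t$ are pairwise disjoint and contain no points of $S$ except their vertices. Extend the set of their sides to a triangulation of $S$. Each selected triangle is a face of it, so by (a) the triangulation is pure.

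Conversely, let $D$ be pure, and consider a face containing $r_j$ with all vertices in $S_j$. If $C_j$ is positive, then $r_j$ lies strictly below the bar and strictly above all tips of $C_j$. The face therefore has both a tip and a bar end among its vertices. The same holds for negative clauses by symmetry. So for each $j$ we can select a label $t\in L_j$ such that a long side of $T_t$ is an edge of $D$.

By (iii), no two selected labels are complementary. Hence some assignment makes all selected literals true, and it satisfies the formula. ∎

**Proof of the Theorem.** By Lemmas 1 and 5, the instance has a zero-error triangulation if and only if the formula is satisfiable. It has at most $5m$ triangulation points and $m$ reference points. Since $K\le 6m+1$, all coordinates and values have $O(m\log m)$ bits, and they are computable in polynomial time. With Lemma 2, this proves NP-hardness.

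An approximation algorithm with any multiplicative guarantee must return error zero whenever the optimum is zero. The error of a triangulation can be computed exactly in polynomial time. So a polynomial-time algorithm of this kind would imply P = NP. ∎

## 5. Optional: polynomially bounded numbers

**Proposition.** *The Theorem holds even if all coordinates and values are nonnegative integers bounded by a fixed polynomial in $|S|$.*

*Proof.* The proofs of Lemmas 4 and 5 use the positions of the bars only through Lemma 3. We keep the tips, choose new bars that satisfy (a)–(c), and again put $r_j$ one unit below the midpoint of its bar. We treat the positive clauses; the negative ones are symmetric. Put
$$\delta=\frac1{9(m+1)},\qquad H=\frac{K^2}{\delta}.$$

For each positive clause $C_j$ we choose a point $q_j=(\xi_j,jH)$ with $\xi_j\in\delta\mathbb Z$. For each $t\in L_j$ we draw the segment $e_t$ from $(t,0)$ to $q_j$. We start with two vertical walls, $x=0$ and $x=K$, and process the clauses by decreasing $j$. The invariant is that each segment lies between the walls and has horizontal distance at least $3\delta$, at every common height, from the walls and from the segments of other clauses.

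When $C_j$ is processed, the walls and all earlier segments reach height $(j+1)H$ and are pairwise disjoint below it. By (F3), all of $L_j$ lies between the feet of two consecutive ones, $e$ and $e'$. Their horizontal distance is an affine function of the height. It is at least $1$ at height $0$, and at least $0$ at height $(j+1)H$. At height $jH$ it is therefore at least $1/(j+1)\ge9\delta$.

So we can choose $q_j$ between $e$ and $e'$, at horizontal distance at least $3\delta$ from both. The new segments have at least this distance from $e$ and $e'$ at both ends, and hence throughout. This preserves the invariant.

Take $[\xi_j-\delta,\xi_j+\delta]\times\{jH\}$ as the bar of $C_j$. At heights up to $K$, the segment $e_t$ deviates from the line $x=t$ by at most $K^2/H=\delta$. Hence the three vertices of $T_t$, and by convexity all its points, lie within horizontal distance $\delta$ of $e_t$. This gives (b), since $2\delta<1$, and it gives (c) by the invariant.

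For (a), the bar lies between the walls and $jH>K+1$. One unit below the bar, each end of the cross-section of $T_t$ has moved sideways by at most $K/(H-K)\le\delta$. So the cross-section contains $r_j$.

Finally, scale the plane by the integer $1/\delta$, which does not affect purity. All coordinates become nonnegative integers at most $W=mH/\delta=O(m^5)$. Lemma 1 then gives polynomially bounded values. ∎
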